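\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Complex zeros of Bessel function derivatives\\
and the argument principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
We give a short proof of the theorem of Chung, Lee and Park on the number of
nonreal zeros of $J_\nu'$ for real $\nu$. For $\nu=-a<0$ we study the quotient
$J_{-a}'/J_a'$. Its derivative is explicit, which determines the zeros on both
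coordinate axes, and one application of the argument principle counts all the
zeros. The proof uses only the basic formulas for Bessel functions.

\section{Introduction}

Let
\begin{equation*}
 J_\nu(z)=\sum_{n=0}^\infty\frac{(-1)^n}{n!\,\Gamma(\nu+n+1)}
 \Big(\frac z2\Big)^{2n+\nu}
\end{equation*}
be the Bessel function of the first kind, of real order $\nu$. Apart from the
origin, the zeros of $J_\nu'$ are those of the even real entire function
\begin{equation}\label{f}
 f_\nu(z)=2\Big(\frac z2\Big)^{1-\nu}J_\nu'(z)
 =\sum_{n=0}^\infty\frac{(-1)^n(2n+\nu)}{n!\,\Gamma(\nu+n+1)}
 \Big(\frac z2\Big)^{2n},
 \qquad f_\nu(0)=\frac1{\Gamma(\nu)}.
\end{equation}
We count zeros with multiplicity, call a zero \emph{complex} if it is not real,
and write $\mathbb N=\{1,2,\dots\}$.

For $J_\nu$ itself, the complex zeros were counted by Hurwitz \cite{Hurwitz}.

\begin{known}[Hurwitz]\label{thm:A}
The zeros of $J_\nu$ are real when $\nu>-1$. When $-k-1<\nu<-k$ with
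$k\in\mathbb N$, exactly $2k$ of them are complex. Two of these are purely
imaginary if $k$ is odd, and none if $k$ is even.
\end{known}

\noindent
Many other proofs are known, among them those of Hilb \cite{Hilb}, Hille and
Szeg\H{o} \cite{HS}, and Baricz and \v{S}tampach \cite{BS}. The last paper gives
further references. For the derivative, the following partial results came
first. We take the attributions from \cite{CLP}.

\begin{known}\label{thm:B}\
\begin{enumerate}[label=\rm(\roman*)]
 \item {\rm(Lommel)} For $\nu\ge0$, every zero of $J_\nu'$ is real.
 \item {\rm(Dixon \cite[\S15.25]{Watson})} For $-1<\nu<0$, the complex zeros of
 $J_\nu'$ form one purely imaginary pair.
 \item {\rm(Lense \cite{Lense})} Let $k\in\mathbb N$. The number of complex
 zeros of $J_\nu'$ near the origin is $2k$ for $\nu$ slightly above $-k$, and
 $2k-2$ for $\nu$ slightly below $-k$.
 \item {\rm(Lorch and Muldoon \cite{LM})} Every zero of $J_\nu'$ is real for
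 $\nu$ between $-1$ and a certain threshold in $(-2,-1)$.
\end{enumerate}
\end{known}

Chung, Lee and Park \cite{CLP} settled the problem for all real $\nu$, and their
result is Theorem \ref{thm:main} below. Their proof, the only earlier one we
know, follows the method of \cite{BS}. They construct two families of orthogonal
polynomials, evaluate the Hankel determinants of the power sums of the
reciprocal zeros, and apply the Grommer--Chebotarev criterion. They then follow
the signs of infinitely many determinants as $\nu$ varies. The orders at which a
determinant vanishes require a separate argument.

Here the count is made at a fixed order $\nu=-a$, with $k<a<k+1$, by comparing
$f_{-a}$ with $f_a$. In a suitable large square, $f_{-a}$ has $2k$ more zeros
than $f_a$. All zeros of $f_a$ are real. The real zeros of the two functions
interlace from the first positive zero of $f_a$ on, and before that point
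$f_{-a}$ has either two positive zeros or none. This leaves $2k-2$ or $2k+2$
complex zeros. We do not use Theorems \ref{thm:A} and \ref{thm:B}, or any result
of \cite{CLP} or \cite{LM}.

The tools are classical. Counting zeros by means of a quotient built from two
solutions of a second order equation goes back at least to Klein \cite{Klein}.
The use of asymptotics on large rectangles for $J_\nu$ is in
\cite[\S15.4]{Watson}. Lemma \ref{lem:real} is the usual Sturm--Liouville
argument, and \eqref{der} is a form of the known derivative of the Bessel phase
function \cite[\S10.18]{DLMF}. What we add is the way these are combined for
$J_\nu'$.

Section 2 introduces the quotient. Section 3 locates the orders at which the
count changes and states the theorem, which is proved in Section 4.

\section{The quotient of $J_{-a}'$ and $J_a'$}

We work with principal branches in $\Re z\ge0$, $z\ne0$. Besides
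$J_{-n}=(-1)^nJ_n$ for $n\in\mathbb N$, we use the following standard formulas
\cite[10.2.1, 10.5.1, 10.6.1--2, 10.17.9]{DLMF}:
\begin{gather}
 J_\nu''(z)+\frac1zJ_\nu'(z)+\Big(1-\frac{\nu^2}{z^2}\Big)J_\nu(z)=0,
 \label{ode}\\
 J_{-\nu}(z)J_\nu'(z)-J_{-\nu}'(z)J_\nu(z)=\frac{2\sin\nu\pi}{\pi z},
 \label{wr}\\
 J_{\nu-1}(z)+J_{\nu+1}(z)=\frac{2\nu}zJ_\nu(z),\qquad
 J_\nu'(z)=\frac\nu zJ_\nu(z)-J_{\nu+1}(z),\label{rec}\\
 J_\nu'(z)=-\sqrt{\frac2{\pi z}}
 \left[\sin\Big(z-\frac{\nu\pi}2-\frac\pi4\Big)
 +O\Big(\frac{e^{|\Im z|}}{|z|}\Big)\right].\label{hankel}
\end{gather}
The last formula holds for fixed $\nu$, uniformly as $z\to\infty$ in
$\Re z\ge0$.

\begin{lemma}\label{lem:real}
Let $a\ge0$. Every zero $z\ne0$ of $J_a'$ is real and simple, and satisfies
$|z|>a$. If $a>0$, then $J_a'>0$ on $(0,a]$.
\end{lemma}

\begin{proof}
By symmetry, assume $\Re z\ge0$. The function $u(t)=J_a(zt)$ satisfies
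$(tu')'=(a^2/t-z^2t)u$ and $u'(1)=0$. Also $tu'\bar u\to0$ as $t\to0+$.
Multiplying the equation by $\bar u$ and integrating by parts gives
\begin{equation*}
 z^2\int_0^1t|u|^2\,dt=\int_0^1\Big(t|u'|^2+\frac{a^2}t|u|^2\Big)dt
 >a^2\int_0^1t|u|^2\,dt.
\end{equation*}
Thus $z^2$ is real and exceeds $a^2$. A nontrivial solution of \eqref{ode}
cannot vanish together with its derivative at $z\neq0$, so
$J_a''(z)=-(1-a^2/z^2)J_a(z)\ne0$. The last assertion follows from $f_a(0)>0$.
\end{proof}

Now let $a>0$ be a noninteger. By \eqref{hankel}, $J_a'$ has infinitely many
positive zeros, which we denote by $j_1'<j_2'<\cdots$. Put
\begin{equation}\label{FG}
 F(z)=\frac{J_{-a}'(z)}{\sin(a\pi)\,J_a'(z)},\qquad
 G(z)=\Big(\frac z2\Big)^{2a}F(z)=\frac{f_{-a}(z)}{\sin(a\pi)\,f_a(z)}.
\end{equation}
The last expression shows that $G$ is even, meromorphic in $\mathbb C$, and real
on both coordinate axes. The reflection formula for $\Gamma$ gives
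\begin{equation}\label{G0}
 G(0)=\frac{\Gamma(a)}{\sin(a\pi)\,\Gamma(-a)}
 =-\frac{\Gamma(a)\Gamma(a+1)}\pi<0.
\end{equation}
By \eqref{wr}, $f_a$ and $f_{-a}$ have no common zero. Hence the zeros of $G$
are exactly those of $f_{-a}$. By Lemma \ref{lem:real}, its poles are the points
$\pm j_m'$, and they are simple.

\begin{lemma}\label{lem:F}
We have
\begin{equation}\label{der}
 F'(z)=\frac{2(a^2-z^2)}{\pi z^3J_a'(z)^2}.
\end{equation}
Moreover, with $c=a\pi/2+\pi/4$,
\begin{equation}\label{asy}
 F(z)=\cot a\pi+\cot(z-c)+O(1/|z|)
\end{equation}
uniformly as $z\to\infty$ in $\Re z\ge0$, provided that the distance from $z-c$
to $\pi\mathbb Z$ is bounded below by a positive constant.
\end{lemma}

\begin{proof}
By \eqref{ode},
\begin{equation*}
 J_{-a}''J_a'-J_{-a}'J_a''
 =\Big(\frac{a^2}{z^2}-1\Big)\big(J_{-a}J_a'-J_{-a}'J_a\big),
\end{equation*}
so \eqref{der} follows from \eqref{wr}. Under the stated condition,
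$e^{|\Im z|}/|\sin(z-c)|$ is bounded. Therefore \eqref{hankel}, with
$\nu=\pm a$, gives
\begin{equation*}
 F(z)=\frac{\sin(z-c+a\pi)}{\sin(a\pi)\sin(z-c)}+O(1/|z|),
\end{equation*}
which is \eqref{asy}.
\end{proof}

\section{The number of complex zeros of $J_\nu'$}

By \eqref{der}, the only critical point of $F$ on the positive axis is $a$. The
count will depend on the sign of $F(a)$, and so on the sign of
\begin{equation*}
 \Phi(a)=J_{-a}'(a),\qquad a>0.
\end{equation*}

\begin{definition}
We denote by $\nu_1>\nu_2>\cdots$ the negative numbers $\nu$ for which
$J_\nu'(\nu)=0$. Since $f_\nu$ is even, these are the numbers $\nu<0$ with
$\Phi(-\nu)=0$.
\end{definition}

That each interval $(-k-1,-k)$, $k\in\mathbb N$, contains such a number was
shown by Heinhold and Kulisch \cite{HK}. Its uniqueness is due to Lorch and
Muldoon \cite[Corollary 4.8]{LM}. We include a direct proof. The telescoping sum
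in it is analogous to one used for finite sequences in \cite[Lemma 5.1]{CLP}.

\begin{proposition}\label{prop:nu}
The function $\Phi$ is negative on $(0,1]$. For each $k\in\mathbb N$ there is
$a_k\in(k,k+1)$ such that $(-1)^k\Phi$ is positive on $[k,a_k)$ and negative on
$(a_k,k+1]$. In particular, $\nu_k=-a_k\in(-k-1,-k)$.
\end{proposition}

\begin{proof}
Put $y_n=y_n(a)=(-1)^nJ_{n-a}(a)$, and let a dot denote $d/da$. By \eqref{rec},
\begin{equation*}
 \Phi=y_1-y_0,\qquad y_{n+1}+y_{n-1}=\Big(2-\frac{2n}a\Big)y_n.
\end{equation*}
Differentiating the recurrence, we see that
$W_n=y_n\dot y_{n+1}-y_{n+1}\dot y_n$ satisfies
\begin{equation*}
 W_n-W_{n-1}=y_n(\dot y_{n+1}+\dot y_{n-1})-\dot y_n(y_{n+1}+y_{n-1})
 =\frac{2n}{a^2}\,y_n^2.
\end{equation*}
Each $y_n$ is holomorphic in $\Re a>0$. For $n\ge\Re a$, the power series gives
$|y_n|\le e^{|a|^2/4}\,|(a/2)^{n-a}/\Gamma(n-a+1)|$. Thus $y_n\to0$ locally
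uniformly, and hence $\dot y_n\to0$ and $W_n\to0$. Summing over $n$, we get
$W_0=-2a^{-2}\sum_{n\ge1}ny_n^2$.

Suppose that $\Phi(a)=0$, where $k<a<k+1$ and $k\in\mathbb N\cup\{0\}$. Then
\eqref{wr} at $z=a$ reads $y_0J_a'(a)=2\sin(a\pi)/(\pi a)$, so $(-1)^ky_0>0$ by
Lemma \ref{lem:real}. Since $y_1=y_0$,
\begin{equation*}
 y_0\,\dot\Phi(a)=W_0\le-2a^{-2}y_0^2<0.
\end{equation*}
So $(-1)^k\Phi$ has a negative derivative at each of its zeros in $(k,k+1)$. It
therefore has at most one zero there, at which it passes from positive to
negative values.

It remains to look at the endpoints. For $n\in\mathbb N$, Lemma \ref{lem:real}
gives $(-1)^n\Phi(n)=J_n'(n)>0$, which settles the case $k\ge1$. As $a\to0+$, we
have $y_0\to1$ and $y_1\to0$. Thus $\Phi(0+)=-1$, and $\Phi$ has no zero in
$(0,1]$.
\end{proof}

We can now state the theorem.

\begin{theorem}[Chung, Lee and Park \cite{CLP}]\label{thm:main}
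Let $\nu$ be real. The number of complex zeros of $J_\nu'$ is
\begin{enumerate}[label=\rm(\roman*)]
 \item $0$, if $\nu\ge0$ or $\nu$ is a negative integer;
 \item $2$, if $-1<\nu<0$;
 \item $2k-2$, if $\nu_k\le\nu<-k$ with $k\in\mathbb N$;
 \item $2k+2$, if $-k-1<\nu<\nu_k$ with $k\in\mathbb N$.
\end{enumerate}
For $-k-1<\nu<-k$ with $k\in\mathbb N\cup\{0\}$, exactly two of these zeros are
purely imaginary when $k$ is even, and none when $k$ is odd.
\end{theorem}

\begin{remark}
The bound $\nu_k>-k-1/2$ of \cite[Proposition 4.1]{CLP} is not needed below, but
it is easily recovered. For $a=k+1/2$, the sum $J_a(x)^2+J_{-a}(x)^2$ is a
combination of negative powers of $x$ with positive coefficients
\cite[\S10.49(iv)]{DLMF}, so its derivative is negative. On $(0,a]$ we have
$J_aJ_a'>0$, hence $J_{-a}'\ne0$. Now \eqref{G0} gives $F(a)<0$, that is,
$a_k<k+1/2$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

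Fix $k\in\mathbb N\cup\{0\}$ and $a\in(k,k+1)$, so that $\sin a\pi$ has the sign
$(-1)^k$. We count the zeros of $G$ on the imaginary axis, on the real axis, and
in a large square. Note that $\cot(x+iy)$ has negative imaginary part for $y>0$,
and tends to $-i$ uniformly in $x$ as $y\to+\infty$. The corresponding limit of
the main term of \eqref{asy} is
\begin{equation}\label{w}
 w=\cot a\pi-i=\frac{e^{-ia\pi}}{\sin a\pi},
 \qquad \operatorname{Arg}w=-(a-k)\pi,
\end{equation}
where $\operatorname{Arg}$ denotes the principal argument.

\begin{proposition}\label{prop:imag}
The function $G$ has exactly two purely imaginary zeros if $k$ is even, and none
if $k$ is odd.
\end{proposition}

\begin{proof}
For $y>0$, the function $\psi(y)=(y/2)^{-2a}G(iy)=e^{ia\pi}F(iy)$ is real and
has no poles. By \eqref{der}, $\psi'$ never vanishes. By \eqref{G0},
$\psi(0+)=-\infty$, and by \eqref{asy} and \eqref{w},
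$\psi(+\infty)=1/\sin a\pi$. Thus $\psi$ increases from $-\infty$ to
$1/\sin a\pi$. It has one simple zero if $k$ is even, and none if $k$ is odd.
Since $G$ is even, the result follows.
\end{proof}

\begin{lemma}\label{lem:axis}
Put $\delta=1$ if $F(a)\ge0$, and $\delta=0$ otherwise. If $j_m'<R<j_{m+1}'$ for
some $m\in\mathbb N$ and $F(R)>0$, then $G$ has exactly $2m-2+4\delta$ zeros in
$(-R,R)$.
\end{lemma}

\begin{proof}
By \eqref{G0}, $F(0+)=-\infty$. By \eqref{der}, $F$ increases on $(0,a]$ and
then decreases to $-\infty$ at the pole $j_1'>a$. So $F$ has $2\delta$ zeros in
$(0,j_1')$. This includes the case $F(a)=0$, in which the zero at $a$ is exactly
double by \eqref{der}.

Between consecutive poles we have $F'<0$, so $F$ decreases from $+\infty$ to
$-\infty$ and has one simple zero. This gives $m-1$ zeros in $(j_1',j_m')$.
There are none in $(j_m',R]$, because $F(R)>0$. Finally, $G$ is even and
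$G(0)\ne0$.
\end{proof}

\begin{lemma}\label{lem:square}
There are arbitrarily large $R$ such that $0<F(R)<\infty$ and the number of
zeros of $G$ in the square $Q_R=\{z:|\Re z|<R,\ |\Im z|<R\}$ exceeds the number
of its poles there by exactly $2k$.
\end{lemma}

\begin{proof}
Choose $\theta\in(0,\pi)$ with $\cot a\pi+\cot\theta>0$. Let $R=c+\theta+N\pi$,
where $N$ is a large integer, and let $\gamma$ be the polygonal path from $R$
through $R+iR$ to $iR$. The estimate \eqref{asy} applies on $\gamma$. The set
\begin{equation*}
 K=\{\cot a\pi+\cot(\theta+iy):y\ge0\}\cup\{w\}
\end{equation*}
is compact. It lies in the open lower half-plane, except for one positive number
corresponding to $y=0$. Hence it is at a positive distance from $(-\infty,0]$.

As $N\to\infty$, the values of $F$ are uniformly within $o(1)$ of $K$ on the
vertical side of $\gamma$, and within $o(1)$ of $w$ on the horizontal side. So,
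for large $N$, the function $F$ is finite and omits $(-\infty,0]$ on $\gamma$.
In particular $F(R)>0$, and $\operatorname{Arg}F$ is continuous along $\gamma$.
By \eqref{w}, it runs from $0$ to $-(a-k)\pi+o(1)$. The argument of $(z/2)^{2a}$
increases by $a\pi$ along $\gamma$. Thus the argument of $G$ changes along
$\gamma$ by
\begin{equation*}
 a\pi-(a-k)\pi+o(1)=k\pi+o(1).
\end{equation*}
Since $G(-z)=G(z)$ and $G(\bar z)=\overline{G(z)}$, each of the four quarters of
$\partial Q_R$ contributes this same amount. By the argument principle, the
number of zeros minus the number of poles in $Q_R$ is $2k+o(1)$. Being an
integer, it equals $2k$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Lemma \ref{lem:real} and $J_{-n}=(-1)^nJ_n$.

In the other cases, $\nu=-a$ with $k<a<k+1$, and the zeros to be counted are the
complex zeros of $G$. Take $R>j_1'$ as in Lemma \ref{lem:square}, and let $m$ be
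such that $j_m'<R<j_{m+1}'$. Then $G$ has $2m$ poles in $Q_R$, and hence $2m+2k$
zeros. By Lemma \ref{lem:axis}, the number of complex zeros among them is
\begin{equation*}
 (2m+2k)-(2m-2+4\delta)=2k+2-4\delta.
\end{equation*}
Since $R$ can be arbitrarily large, this is the total number of complex zeros of
$J_\nu'$.

As $J_a'(a)>0$, the number $F(a)$ has the sign of $(-1)^k\Phi(a)$. By
Proposition \ref{prop:nu}, $\delta=1$ exactly when $k\ge1$ and $\nu\ge\nu_k$.
This proves (ii), (iii) and (iv). The assertion about purely imaginary zeros is
Proposition \ref{prop:imag}.
\end{proof}

\begin{remark}
By \eqref{der} and the evenness of $G$, every complex zero is simple. The
numbers in Theorem \ref{thm:main} therefore also count the distinct complex
zeros.
\end{remark}

\end{document}
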